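\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newcommand\cM{\mathcal{M}}
\newcommand\cN{\mathcal{N}}
\newcommand\cC{\mathcal{C}}
\newcommand\cS{\mathcal{S}}
\newcommand\tcM{\widetilde{\mathcal{M}}}
\newcommand\fa{\mathfrak{a}}

\begin{document}

\title{Single-element extensions of strong matroids over skew tracts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Su proved that single-element extensions of weak matroids over a skew tract are governed by rank 2 contractions exactly when the skew tract satisfies Pathetic Cancellation. For strong matroids, Su obtained this reduction over stringent skew hyperfields. We show that the strong reduction holds over a skew tract if and only if Pathetic Cancellation holds and all weak matroids are strong, and that the first condition does not imply the second, even for finite hyperfields.

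Our main result is that, over a skew hyperfield whose hypersums have the Helly Property, strong Pathetic Cancellation forces all weak matroids to be strong. So Su's characterization holds unchanged for strong matroids over Helly hyperfields. These include the stringent hyperfields and Krasner's valued hyperfields of every level. For finite hyperfields, and for hyperfields in which $1\boxplus-1$ is everything, we prove that the Helly Property is also necessary, and we list all those over which the strong reduction holds.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{matroid over a tract} (\cite{BB19}) is a common generalization of a linear subspace, a matroid, an oriented matroid and a valuated matroid. Pendavingh (\cite{Pen18}) and Su (\cite{Su23}) extended the theory to noncommutative coefficients. These matroids come in two kinds. A \emph{weak} matroid satisfies the Pl\"ucker relations with three terms, and a \emph{strong} matroid satisfies all of them.

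A \emph{single-element extension} adds one element $p$ to a matroid. It is recorded by a function on the cocircuits, called a \emph{localization}, which gives their values at $p$. Crapo (\cite{Cra65}) for matroids, and Las Vergnas (\cite{LV78}) for oriented matroids, showed that localizations can be recognized in rank 2. This paper asks over which coefficients the same is true for strong matroids.

\subsection{Known results}
Let $T$ be a skew tract, let $\cM$ be a weak (resp.\ strong) left $T$-matroid, and let $\sigma:\cC^*(\cM)\to T$ be right $T^\times$-equivariant. Consider the following statements.
\begin{enumerate}[(L1)]
\item $\sigma$ is a weak (resp.\ strong) localization of $\cM$.
\item $\sigma$ induces a localization on each rank 2 contraction of $\cM$.
\item $\sigma$ induces a localization on each rank 2 minor of $\cM$ with three elements.
\end{enumerate}
We say that $T$ has \textbf{weak} (resp.\ \textbf{strong}) \textbf{rank 2 reduction} if these are equivalent for all such $\cM$ and $\sigma$.

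Following \cite{Su20}, $T$ satisfies \textbf{Pathetic Cancellation} if $xb-ay-z$ is null whenever $a,b,x,y,z\in T^\times$, the sums
$$1+a-x,\qquad -1+b-y,\qquad a+b-z,\qquad x+y-z$$
are null, and $ax=xa$, $by=yb$, $a^{-1}zb^{-1}=b^{-1}za^{-1}$, $x^{-1}zy^{-1}=y^{-1}zx^{-1}$. A skew hyperfield satisfies \textbf{strong Pathetic Cancellation} if
$$(x\boxplus y)\cap(a\boxplus b)\subseteq xb\boxplus-ay$$
for all nonzero $a,b,x,y$ with $x\in1\boxplus a$ and $y\in-1\boxplus b$. The strong form implies the ordinary one, and they agree for (commutative) hyperfields.

\begin{thm}[\cite{Su20}]\label{su}
A skew tract has weak rank 2 reduction if and only if it satisfies Pathetic Cancellation. The implications {\rm(L1)}$\Rightarrow${\rm(L2)}$\Rightarrow${\rm(L3)} always hold. If Pathetic Cancellation fails, then {\rm(L2)}$\Rightarrow${\rm(L1)} fails for a matroid on four elements.
\end{thm}

A skew hyperfield is \textbf{stringent} if $a\boxplus b$ has one element whenever $a\neq-b$. Su showed that stringent skew hyperfields satisfy strong Pathetic Cancellation. Bowler and Pendavingh (\cite{BP19}) showed that weak matroids over them are strong, and from this Su deduced that they have strong rank 2 reduction.

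The usual way to prove that weak matroids are strong is to prove that the tract is \emph{perfect} (\cite{DW92,BB19}). Baker and Zhang (\cite{BZ}) derived perfection from a strong fusion axiom, and from a variant of it for sums of at least four terms. For hyperfields, their strong fusion axiom is equivalent to stringency.

\subsection{New results}
We begin with the counterpart of Theorem~\ref{su} for strong matroids. It follows quickly from that theorem and identifies what has to be proved.

\begin{thm}\label{tracts}
A skew tract $T$ has strong rank 2 reduction if and only if $T$ satisfies Pathetic Cancellation and every weak $T$-matroid is strong.
\end{thm}

The main result removes the second condition for a large class of skew hyperfields. A \textbf{hypersum} is a set of the form $a_1\boxplus\dots\boxplus a_n$ with $n\ge1$. A skew hyperfield has the \textbf{Helly Property} if every finite family of pairwise intersecting hypersums has a common element.

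\begin{thm}\label{main}
Let $F$ be a skew hyperfield with the Helly Property and strong Pathetic Cancellation. Then every weak $F$-matroid is strong, and $F$ has strong rank 2 reduction.

In particular, a hyperfield with the Helly Property has strong rank 2 reduction if and only if it satisfies Pathetic Cancellation.
\end{thm}

This contains Su's theorem on stringent skew hyperfields. It also applies to all of Krasner's valued hyperfields $K/(1+\fa)$, such as $\mathbb{Q}_p/(1+p^n\mathbb{Z}_p)$. For $n\ge2$ these are not stringent, and we know of no earlier proof that weak matroids over them are strong.

To state a converse we need one more family. Let $\Omega$ be a compact, totally disconnected Hausdorff space, possibly empty. Let $G$ be an abelian group with an element $\epsilon$ such that $\epsilon^2=1$. Let $\pi$ be a homomorphism from $G$ onto the group of continuous functions $\Omega\to\{\pm1\}$, with $\pi(\epsilon)=-1$. Call $\pi(a)(\omega)$ the \emph{sign} of $a$ at $\omega$. For $a,b\in G$, let $a\boxplus b$ consist of all $c\in G$ which at each point have the sign of $a$ or of $b$, together with $0$ if $b=\epsilon a$. We call $G\cup\{0\}$, with $0$ as neutral element, a \textbf{Boolean sign hyperfield}. The sign hyperfield $\mathbb{S}$ is an example, and $\Omega=\varnothing$ gives the weak hyperfields of \cite{BB19}.

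\begin{thm}\label{class}
Let $F$ be a hyperfield such that $F^\times$ is a torsion group (for instance, $F$ is finite) or $1\boxplus-1=F$. The following are equivalent.
\begin{enumerate}[(1)]
\item $F$ has strong rank 2 reduction.
\item {\rm(L1)--(L3)} are equivalent for strong $F$-matroids on at most five elements.
\item $F$ has Pathetic Cancellation and the Helly Property.
\item $F$ is a field or a Boolean sign hyperfield.
\end{enumerate}
\end{thm}

Pathetic Cancellation alone is not enough: the hyperfield of square classes of $\mathbb{Q}_5$, which has five elements, satisfies it but does not have strong rank 2 reduction (Proposition~\ref{quad}). We do not know whether the Helly Property is necessary for hyperfields outside Theorem~\ref{class}.

\subsection{Structure of the paper}
Section~\ref{s.back} fixes notation, and Section~\ref{s.loc} proves Theorem~\ref{tracts}. Section~\ref{s.helly} translates the two hypotheses of Theorem~\ref{main} into statements about points on a line, and Section~\ref{s.char} proves that theorem. Section~\ref{s.ex} gives examples, and Section~\ref{s.class} proves Theorem~\ref{class}.

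\section{Background}\label{s.back}

\subsection{Skew tracts and skew hyperfields}
We use the definitions of \cite{Su20,Su23}. A skew tract $T=T^\times\cup\{0\}$ comes with a collection of formal sums, which we call \textbf{null}. In a skew hyperfield, a formal sum is null when the corresponding hypersum contains $0$.

From now on we write $+$ for $\boxplus$ and $a-b$ for $a\boxplus-b$, and we extend these operations to sets. We often use reversibility in the following form: $A$ meets $B+C$ if and only if $0\in A-B-C$.

\subsection{Matroids over skew tracts}
We treat left matroids, whose circuits are closed under left scalars and whose cocircuits are closed under right scalars. The right-handed statements follow by reversing products. Both forms of Pathetic Cancellation survive this reversal, by the substitution $(a,b,x,y,z)\mapsto(-b,-a,-y,-x,-z)$. We take the involution of $T$ to be the identity, since the general case follows by conjugating the cocircuits and $\sigma$.

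Write $\underline X$ for the support of $X\in T^E$, and $X\perp Y$ if $\sum_eX(e)Y(e)$ is null. We need these facts about a weak $T$-matroid $\cM$ on $E$ (\cite{Su23}; see \cite{BB19} for tracts).
\begin{enumerate}[(M1)]
\item A circuit $X$ and a cocircuit $Y$ with $|\underline X\cap\underline Y|\le3$ satisfy $X\perp Y$. The matroid is strong if and only if $X\perp Y$ for all circuits $X$ and cocircuits $Y$.
\item Cocircuits satisfy modular elimination. In rank 2 this says that if cocircuits $Y_1,Y_2$ have different supports and $Y_1(e)=-Y_2(e)\ne0$, then there is a cocircuit $Z$ with $Z(e)=0$ and $Y_1(f)+Y_2(f)-Z(f)$ null for all $f$.
\item The cocircuits of $\cM/J$ are the restrictions of the cocircuits of $\cM$ that vanish on $J$.
\end{enumerate}
By (M1), weak matroids of rank or corank at most 2 are strong. In particular, (L2) and (L3) have the same meaning in the weak and the strong setting.

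Over a tract, weak and strong matroids of rank 3 can also be described by alternating functions $\varphi:E^3\to T$ whose support is a matroid (\cite{BB19}). The matroid is strong exactly when all the sums
\begin{equation}\label{gp}
\sum_{l=1}^4(-1)^l\varphi(x_1,\dots,\widehat{x_l},\dots,x_4)\,\varphi(x_l,y_1,y_2)
\end{equation}
are null. For a weak matroid this is required only when $y_1$ or $y_2$ is among the $x_l$.

\section{Extension and Localization}\label{s.loc}

Let $\tcM$ be a weak $T$-matroid, let $p$ be an element that is not a coloop, and let $\cM=\tcM\backslash p$. Each cocircuit $Y$ of $\cM$ extends to a unique cocircuit $(Y,\sigma(Y))$ of $\tcM$. The function $\sigma$ is right $T^\times$-equivariant and determines $\tcM$ (\cite[Section 3]{Su20}). Functions that arise this way are \textbf{weak localizations}. They are \textbf{strong localizations} when $\tcM$ is strong.

\begin{lem}\label{induct}
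Suppose that {\rm(L2)} implies the strong form of {\rm(L1)} for all strong $T$-matroids on at most $n$ elements. Then all weak $T$-matroids on at most $n+1$ elements are strong.
\end{lem}

\begin{proof}
We use induction on the size of the weak matroid $\tcM$. If $\tcM$ has one element or has no circuits, it is strong. Otherwise choose an element $p$ that is not a coloop. By induction $\tcM\backslash p$ is strong. The weak localization $\sigma$ of $\tcM$ satisfies (L2) by Theorem~\ref{su}, so it is a strong localization. As $\sigma$ determines $\tcM$, the matroid $\tcM$ is strong.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tracts}]
By Lemma~\ref{induct}, strong rank 2 reduction implies that all weak $T$-matroids are strong. When they are, weak and strong rank 2 reduction are the same property, and Theorem~\ref{su} applies.
\end{proof}

\begin{remark}
For general tracts there is no test on matroids of bounded size, in contrast with Theorem~\ref{class}. For even $k\ge2$, let $T_k^\times=\{1\}$, and let the null sums be those of even length at most $k$. Pathetic Cancellation holds vacuously, and the weak $T_k$-matroids are the binary matroids. Those with at most $k+1$ elements are strong, so (L1)--(L3) are equivalent for strong matroids on at most $k$ elements. But the cycle matroid of $K_{k+2}$ is not strong, because a Hamilton cycle lies inside a bond.
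\end{remark}

\section{The Helly Property}\label{s.helly}

Throughout this section $F$ is a skew hyperfield.

\begin{defn}
A \textbf{difference system} on a finite set $Q$ is a family $(d_{ik})_{i,k\in Q}$ in $F$ such that $d_{ii}=0$, $d_{ki}=-d_{ik}$ and $d_{ik}\in d_{ij}+d_{jk}$ for all $i,j,k$.
\end{defn}

Over a skew field these are the differences $t_i-t_k$ of points on a line. Strong Pathetic Cancellation says that linear interpolation remains valid for them.

\begin{lem}\label{interp}
$F$ satisfies strong Pathetic Cancellation if and only if, in every difference system,
\begin{equation}\label{lagrange}
d_{io}\in d_{jo}\,d_{jk}^{-1}d_{ik}+d_{ko}\,d_{kj}^{-1}d_{ij}\qquad\text{whenever }d_{jk}\ne0.
\end{equation}
\end{lem}

\begin{proof}
Multiplying the system on the left by $d_{jk}^{-1}$, we may assume $d_{jk}=1$. Put
$$a=d_{ko},\quad b=d_{ik},\quad x=d_{jo},\quad y=d_{ij},\quad z=d_{io}.$$
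The conditions for a difference system on $o,i,j,k$ say precisely that $x\in1+a$, $y\in-1+b$ and $z\in(a+b)\cap(x+y)$. The inclusion \eqref{lagrange} says that $z\in xb-ay$.

It remains to see that this inclusion is automatic when one of $a,b,x,y$ is zero. In these four cases we have, respectively, $(x,z)=(1,b)$, $(y,z)=(-1,a)$, $(a,z)=(-1,y)$ and $(b,z)=(1,x)$. In each case $xb-ay=\{z\}$.
\end{proof}

The next lemma adapts the argument of Aronszajn and Panitchpakdi (\cite{AP56}) for extending nonexpansive maps into hyperconvex spaces. Fix a difference system $\delta$ on $Q$. A \textbf{constraint} is a pair $(i,A)$ with $i\in Q$ and $A$ a hypersum. Two constraints $(i,A)$ and $(k,B)$ are \textbf{compatible} if $\delta_{ik}\in A-B$, that is, if $A$ meets $B+\delta_{ik}$. This relation is symmetric.

\begin{lem}\label{select}
Suppose $F$ has the Helly Property. Given finitely many pairwise compatible constraints, there are elements $z_i\in F$, for $i\in Q$, such that $z_i\in z_k+\delta_{ik}$ for all $i,k$, and $z_i\in A$ for every constraint $(i,A)$.
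\end{lem}

\begin{proof}
Take $m\in Q$. For any two constraints $(i,A)$ and $(k,B)$ we have
$$(A+\delta_{mi})-(B+\delta_{mk})=(A-B)+(\delta_{km}+\delta_{mi})\supseteq\delta_{ik}+\delta_{ki}\ni0.$$
So the hypersums $A+\delta_{mi}$ intersect pairwise, and they have a common element $z_m$. The constraint $(m,\{z_m\})$ is compatible with all the others, and we add it to the family.

Do this for each $m\in Q$ in turn. The required properties then express the compatibility of the final family.
\end{proof}

\section{Characterization of localization over Helly skew hyperfields}\label{s.char}

In this section $F$ is a skew hyperfield with strong Pathetic Cancellation, and $\cN$ is a left $F$-matroid of rank 2. Theorem~\ref{main} will follow from Proposition~\ref{merge} below, for which we first need coordinates on the cocircuits of $\cN$.

Each non-loop of $\cN$ is a zero of exactly one cocircuit, up to scalars, and each cocircuit vanishes at some non-loop. A \textbf{null triple} consists of cocircuits $Y_1,Y_2,Y_3$ with distinct supports such that $0\in Y_1(e)+Y_2(e)+Y_3(e)$ for all $e$. By (M2), any three cocircuits with distinct supports can be scaled to form a null triple. Evaluating at their zeros shows that the scalars are unique up to a common right factor. We call a right equivariant function $\tau:\cC^*(\cN)\to F$ \textbf{additive} if $0\in\tau(Y_1)+\tau(Y_2)+\tau(Y_3)$ for every null triple.

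Fix a non-loop $a$ and a cocircuit $D$ with $D(a)=0$. Let $Y_i$, for $i\in Q$, represent the other cocircuits up to scalars, normalized by $Y_i(a)=1$. Choose a non-loop $e_i$ with $Y_i(e_i)=0$, and put
$$d_{ik}=D(e_k)^{-1}Y_i(e_k).$$
Then $d_{ik}=0$ exactly when $i=k$. For $i\ne k$, eliminating $a$ between $Y_i$ and $-Y_k$ gives a multiple of $D$, and evaluating at $e_k$ shows that it is $Dd_{ik}$. Hence
\begin{equation}\label{pencil}
Y_i(e)\in Y_k(e)+D(e)d_{ik}\qquad\text{for all }e\text{ and all }i,k\in Q.
\end{equation}
Taking $e=e_j$ gives $d_{ij}\in d_{kj}+d_{ik}$, so $d$ is a difference system on $Q$.

\begin{lem}\label{additive}
A right equivariant function $\tau$ is additive if and only if
\begin{equation}\label{affine}
\tau(Y_i)\in\tau(Y_k)+\tau(D)d_{ik}\qquad\text{for all }i,k\in Q.
\end{equation}
\end{lem}

\begin{proof}
By \eqref{pencil}, condition \eqref{affine} is additivity on the null triples that contain a multiple of $D$. Assume that it holds. Up to a common factor, any other null triple has the form $(-Y_i,Y_j\alpha,Y_k\beta)$. Evaluating at $e_k$, $e_j$ and $a$ gives
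$$\alpha=d_{jk}^{-1}d_{ik},\qquad\beta=d_{kj}^{-1}d_{ij},\qquad1\in\alpha+\beta.$$
We must show that $\tau(Y_i)\in\tau(Y_j)\alpha+\tau(Y_k)\beta$.

If $\tau(D)=0$, then $\tau(Y_i)=\tau(Y_j)=\tau(Y_k)$, and the claim follows from $1\in\alpha+\beta$. Otherwise take a new index $o$ and put $d_{mo}=-d_{om}=\tau(D)^{-1}\tau(Y_m)$ for $m\in Q$. By \eqref{affine} this extends $d$ to a difference system on $Q\cup\{o\}$, and the claim is \eqref{lagrange}.
\end{proof}

\begin{prop}\label{merge}
Suppose that $F$ also has the Helly Property. Let $a_1,\dots,a_n$ be non-loops of $\cN$, let $c_1,\dots,c_n\in F$, and let $\tau$ be additive. Let $\cS$ be a set of cocircuits which contains two with different supports and, for each $l$, one that vanishes at $a_l$. If
\begin{equation}\label{vanish}
0\in\tau(Y)+c_1Y(a_1)+\dots+c_nY(a_n)
\end{equation}
holds for all $Y\in\cS$, then it holds for all cocircuits $Y$.
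\end{prop}

\begin{proof}
We may assume that $\cS$ is closed under scalars, and we use induction on $n$. If $n=0$, then $\tau$ vanishes on two cocircuits with different supports, so by additivity it vanishes everywhere.

Let $n\ge1$. We will absorb the last term of \eqref{vanish} into $\tau$. Use the coordinates above with $a=a_n$, so that $D\in\cS$. Put
$$W(Y)=c_1Y(a_1)+\dots+c_{n-1}Y(a_{n-1}),\qquad s=\tau(D),\qquad\delta_{ik}=s\,d_{ik},$$
where $W(Y)=\{0\}$ if $n=1$. Then $\delta$ is a difference system, and \eqref{vanish} at $D$ says that $-s\in W(D)$. Consider the constraints $(i,A_i)$ for $i\in Q$ and $(i,B_i)$ for $Y_i\in\cS$, where
$$A_i=\tau(Y_i)+c_n,\qquad B_i=-W(Y_i).$$
We check that they are pairwise compatible.

\emph{Case 1: $(i,A_i)$ and $(k,A_k)$.} By \eqref{affine} we have $A_i\subseteq A_k+\delta_{ik}$.

\emph{Case 2: $(i,B_i)$ and $(k,A_k)$.} The hypothesis at $Y_i$ says that $B_i$ meets $A_i$. So $B_i$ meets $A_k+\delta_{ik}$ by Case 1.

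\emph{Case 3: $(i,B_i)$ and $(k,B_k)$.} By \eqref{pencil}, $c_lD(a_l)d_{ik}\in c_lY_i(a_l)-c_lY_k(a_l)$ for each $l$. Summing over $l<n$ gives
$$-\delta_{ik}\in W(D)d_{ik}\subseteq W(Y_i)-W(Y_k)=B_k-B_i.$$

Let $(z_i)$ be given by Lemma~\ref{select}. Let $\tau'$ be the right equivariant function with $\tau'(D)=s$ and $\tau'(Y_i)=z_i$. It is additive by Lemma~\ref{additive}. Since $-s\in W(D)$ and $z_i\in B_i$, we have $0\in\tau'(Y)+W(Y)$ for all $Y\in\cS$. By induction this holds for all $Y$. Finally, $D(a_n)=0$ and $z_i\in A_i$ give $\tau'(Y)\in\tau(Y)+c_nY(a_n)$ for all $Y$, and \eqref{vanish} follows.
\end{proof}

The passage from arbitrary rank to rank 2 in the next proof follows Bowler and Pendavingh's proof that weak matroids over perfect hyperfields are strong (\cite{BP19}).

\begin{proof}[Proof of Theorem~\ref{main}]
Let $X$ be a circuit and $Y$ a cocircuit of a weak $F$-matroid $\cM$ on $E$, and let $A=\underline X\cap\underline Y$. We prove $X\perp Y$ by induction on $|A|$. By (M1) we may assume $|A|\ge4$.

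Choose distinct $u,v\in A$. Extend $\underline X\setminus A$ to a basis $J'$ of the hyperplane $E\setminus\underline Y$. The set $(\underline X\setminus A)\cup\{u,v\}$ is a proper subset of a circuit, so it is independent, and $J'\cup\{u,v\}$ is spanning. Hence there is a basis $J\cup\{u,v\}$ of $\cM$ with $\underline X\setminus A\subseteq J\subseteq J'$.

The contraction $\cN=\cM/J$ has rank 2. By (M3) we identify its cocircuits with the cocircuits of $\cM$ that vanish on $J$. One of these is $Y$, so no element of $A$ is a loop of $\cN$. For each cocircuit $Z$ of $\cN$ we have $\underline X\cap\underline Z\subseteq A$, so $X\perp Z$ means
$$0\in\sum_{a\in A}X(a)Z(a).$$
Let $\cS$ be the set of cocircuits of $\cN$ that vanish at some element of $A$. By induction $X\perp Z$ for all $Z\in\cS$. The cocircuits vanishing at $u$ and at $v$ have different supports. So Proposition~\ref{merge}, with $\tau=0$, gives $X\perp Y$.

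Thus every weak $F$-matroid is strong. The other assertions follow from Theorem~\ref{tracts}.
\end{proof}

\section{Skew hyperfields with the Helly Property}\label{s.ex}

We give three families that satisfy both hypotheses of Theorem~\ref{main}.

\begin{example}
Let $F$ be a stringent skew hyperfield. It satisfies strong Pathetic Cancellation by \cite[Section 6]{Su20}. Each hypersum is a singleton or contains $0$ (\cite[Lemma 39]{BP19}). So a pairwise intersecting family either includes a singleton, whose element is common to all, or has $0$ as a common element.
\end{example}

Next let $K$ be a skew field with a non-archimedean valuation $|\cdot|$ of any rank. Let $\fa$ be a proper ideal of the valuation ring with $x\fa=\fa x$ for all $x\in K$. Krasner's quotient $K/(1+\fa)$ (\cite{Kra57}) consists of the classes $[x]=x+x\fa$, with $[z]\in[x]+[y]$ when $z\in x+y+x\fa+y\fa$.

\begin{prop}\label{krasner}
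$K/(1+\fa)$ has the Helly Property and strong Pathetic Cancellation.
\end{prop}

\begin{proof}
If $|x|\le|y|$, then $x\fa\subseteq y\fa$. The preimage in $K$ of $[x_1]+\dots+[x_n]$ is therefore a coset of $x_m\fa$, where $|x_m|$ is maximal. Two such cosets are nested or disjoint, which gives the Helly Property.

We claim that every difference system on a finite set $Q$ has the form $d_{ik}=[t_i-t_k]$ with $t_i\in K$. Fix $i\in Q$, and suppose by induction that the $t_j$ have been found for $j\ne i$. Choose $k\ne i$ with $|d_{ik}|$ minimal, write $d_{ik}=[u]$, and put $t_i=t_k+u$.

For $j\ne i$, put $v=t_k-t_j$ and write $d_{ij}=[w]$. Then $w\in u+v+u\fa+v\fa$, and $|u|\le|w|$ by the choice of $k$. If $|v|>|w|$, then $|v|>|u|$, which forces $|w|=|v|$, a contradiction. Hence $u\fa+v\fa\subseteq w\fa$, and so $[t_i-t_j]=[u+v]=[w]$. This proves the claim.

Now \eqref{lagrange} is an identity for differences in $K$, so it holds in the quotient. Lemma~\ref{interp} finishes the proof.
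\end{proof}

In $\mathbb{Q}_p/(1+p^n\mathbb{Z}_p)$ with $n\ge2$, the sum $[1]+[p-1]$ has $p$ elements and does not contain $0$. So this hyperfield is not stringent.

\begin{prop}\label{boolean}
A Boolean sign hyperfield is a hyperfield with the Helly Property and Pathetic Cancellation.
\end{prop}

\begin{proof}
Let $a_1,\dots,a_n\in G$ with $n\ge2$, and let $\Sigma(\omega)$ be the set of their signs at $\omega$. We claim that the nonzero elements of $(\cdots(a_1+a_2)+\cdots)+a_n$ are those $c$ whose sign lies in $\Sigma(\omega)$ for all $\omega$.

For $n=2$ this is the definition, and in general the condition is clearly necessary. Suppose $n\ge3$ and $c$ satisfies it. As $\pi$ is onto, there is $y\in G$ which has the sign of $c$ wherever that sign occurs among $a_1,\dots,a_{n-1}$, and the sign of $a_1$ elsewhere. By induction $y\in a_1+\dots+a_{n-1}$, and $c\in y+a_n$. This proves the claim.

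For $n\ge3$ the sum contains $0$ exactly when $\epsilon a_n\in a_1+\dots+a_{n-1}$, that is, when $\Sigma(\omega)=\{\pm1\}$ for all $\omega$. These descriptions are symmetric in the $a_l$, which gives associativity and reversibility. The other axioms are immediate.

Consider a finite family of pairwise intersecting hypersums. We may assume that none is a singleton. If two of them share a nonzero element, their sets $\Sigma(\omega)$ meet at every $\omega$. If they share $0$, both sets are $\{\pm1\}$. Pairwise intersecting subsets of $\{\pm1\}$ have a common element. Choosing $+1$ whenever possible gives a continuous function on $\Omega$, and any preimage of it under $\pi$ lies in all the hypersums.

Finally, a sum of three nonzero terms is null exactly when its signs form a null sum in $\mathbb{S}$ at every point. So Pathetic Cancellation is inherited from $\mathbb{S}$.
\end{proof}

\section{Necessity of the Helly Property}\label{s.class}

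In this section $F$ is a (commutative) hyperfield with Pathetic Cancellation. Put $G=F^\times$ and $I=1-1$. We prove Theorem~\ref{class} through four lemmas. The first reduces the torsion case to the case $I=F$.

\begin{lem}\label{torsion}
If $G$ is a torsion group, then $F$ is a field or $I=F$.
\end{lem}

\begin{proof}
If $x,z\in a+b$, then $z\in a+(x-a)=x+aI$. So $F$ is a field when $I=\{0\}$. Assume $I\ne\{0\}$.

As observed in \cite[Section 6]{Su20}, $I+I=I$. Indeed, for nonzero $s,t\in I$ and $z\in s+t$, strong Pathetic Cancellation with $a=x=-s^{-1}$ and $b=y=-t^{-1}$ gives $-z/(st)\in I/(st)$. It follows that $st\in s-s\subseteq I$. As $G$ is torsion, $I\setminus\{0\}$ is a subgroup of $G$. In particular $1\in1-1$, so $0\in1+1-1$.

Let $a\in G$, $x\in1+a$ and $y\in1-a$. We claim that
\begin{equation}\label{square}
xy\in1-a^2\qquad\text{and}\qquad y\in I+a^2I.
\end{equation}
The first inclusion is clear if $y=0$. Otherwise it is \eqref{lagrange} for the difference system with $d_{ko}=d_{ij}=1$, $d_{jo}=d_{ik}=a$, $d_{io}=x$ and $d_{jk}=-y$. For the second, $1\in x-a$ gives $0\in(x+1)-(1+a)$. So some $x'\in1+a$ satisfies $1\in x'-x$, and
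$$y\in x'y-xy\subseteq(1-a^2)-(1-a^2)=I+a^2I.$$

Now suppose $a\notin I$. By \eqref{square}, $a\in1-y\subseteq I+a^2I$. Write $a\in r+sa^2$ with $r,s\in I$. Neither $r$ nor $s$ is zero, since $a\notin I$. Put $u=sa$ and $v=r/a$. Then $1\in u+v$ and $uv\in I$, while $u,v\notin I$.

Since $0\in u+v-1-1$, there is $b\in(u-1)\cap(1-v)$, and $b\ne0$ because $u\ne1$. Thus $u\in1+b$ and $v\in1-b$. Applying \eqref{square} to $b$ gives $b^2\in1-uv\subseteq I$, and then $v\in I+b^2I\subseteq I$. This is a contradiction.
\end{proof}

Assume from now on that $I=F$. Then $a\in a+b$ for all $a\in G$ and $b\in F$, and every sum of the form $a-a+b$ with $a\in G$ is null. For $u,t\in G$, write $u\perp t$ if $1\in u+t$, and put
$$S(t)=\{u\in G\mid u\perp t\}=(1-t)\cap G.$$
The relation $\perp$ is symmetric, and $1\perp t$ and $-t\perp t$ for all $t$.

\begin{lem}\label{group}
Each $S(z)$ is a subgroup of $G$.
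\end{lem}

\begin{proof}
Let $t,u\in S(z)$. Pathetic Cancellation with $a=-t$, $b=x=1$ and $y=-u$ gives $z\in1-tu$. So $S(z)$ is closed under products. Apply this to $z,-t\in S(t)$ to get $-tz\in1-t$. Dividing by $-t$ gives $z\in1-t^{-1}$, so $t^{-1}\in S(z)$.
\end{proof}

\begin{lem}\label{six}
Suppose that all weak $F$-matroids on six elements are strong. If $t\perp w$, then $S(t)S(w)=G$.
\end{lem}

\begin{proof}
Let $b\in G$. Define $X=(w,b,-1,-bt)$, and define $\psi_{ij}=-\psi_{ji}$ on $\{1,2,3,4\}$ by
$$\psi_{12}=\psi_{14}=\psi_{34}=1,\qquad\psi_{13}=b,\qquad\psi_{23}=-1,\qquad\psi_{24}=b^{-1}.$$
Let $\varphi$ be the alternating function on triples from $\{1,2,3,4,p,q\}$ with
$$\varphi(p,i,j)=\varphi(q,i,j)=\psi_{ij},\qquad\varphi(p,q,i)=1,\qquad\varphi(1,\dots,\widehat l,\dots,4)=(-1)^lX_l.$$
Its support is the uniform matroid $U_{3,6}$. Up to sign, its three-term relations are of four types.
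\begin{enumerate}[(a)]
\item $\psi_{12}\psi_{34}-\psi_{13}\psi_{24}+\psi_{14}\psi_{23}$, which is $1-1-1$.
\item $\psi_{ij}+\psi_{jk}-\psi_{ik}$ for $i<j<k$. These are $1-1-b$, $1+b^{-1}-1$, $b+1-1$ and $-1+1-b^{-1}$.
\item $\varphi(i,j,k)-\psi_{ij}\psi_{ik}+\psi_{ik}\psi_{ij}$ for distinct $i,j,k$.
\item $\sum_{l\ne i}X_l\psi_{il}$. For $i=1,2,3,4$ these are $b-b-bt$, $-w+1-t$, $b(-w+1-t)$ and $-w-1+1$.
\end{enumerate}
Each is null, either because it has two opposite terms or because $1\in w+t$. So $\varphi$ defines a weak matroid, which is strong by hypothesis.

The relation \eqref{gp} for $(1,2,3,4)$ and $(p,q)$ says that $0\in w+b-1-bt$. Hence $1-w$ meets $b(1-t)$. If they share $0$, then $w=1$ and $S(w)=G$. Otherwise $b\in S(w)S(t)$ by Lemma~\ref{group}.
\end{proof}

The next argument is modelled on the reduced theory of quadratic forms, where the strong approximation property plays the role of Lemma~\ref{six} (see \cite{Mar96}).

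\begin{lem}\label{stone}
If $S(t)S(w)=G$ whenever $t\perp w$, then $F$ is a Boolean sign hyperfield.
\end{lem}

\begin{proof}
Let $R=S(-1)$. If $u\in R$, then $u\perp-1$ and $u\perp-u$, so $u\perp u$ and $G=S(u)S(u)=S(u)$. Thus $R\subseteq S(t)$ for all $t$, and $\perp$ depends only on classes modulo $R$. An element of $S(t)\cap S(-t)$ lies in $R$ by Lemma~\ref{group}. Since $t\perp-t$, we obtain
\begin{equation}\label{split}
G/R=S(-t)/R\times S(t)/R.
\end{equation}
Also $t^2=(-t)^2\in S(-t)\cap S(t)$, so $G/R$ has exponent at most 2.

Write $u\le t$ if $u\perp-t$. We claim that
\begin{equation}\label{trans}
u\le t\ \text{ and }\ t\perp v\quad\Longrightarrow\quad u\perp v.
\end{equation}
Indeed, $u\in1+t$ and $t\in1-v$, so $u\in\rho-v$ for some $\rho\in1+1$. If $\rho=0$, then $u=-v$. Otherwise $\rho\in R$ and $u/\rho\perp v/\rho$. In both cases $u\perp v$. In particular $\le$ is transitive, and it is clearly reflexive.

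We now work in $G/R$. By \eqref{split}, each $u$ is uniquely a product $u_1u_2$ with $u_1\le t$ and $u_2\perp t$. Define $u\wedge t=u_1$. This is a homomorphism in $u$. Moreover $u\wedge t=u$ exactly when $u\le t$, and $u\wedge t=1$ exactly when $u\perp t$.

By \eqref{trans}, $u_1\perp u_2$. Together with $u_1\perp-u_1$ this gives $u_1\le u$. The element $t/u_1=(-t)/(-u_1)$ lies in $S(u_1)$, and it lies in $S(u_2)$ because $t$ and $u_1$ do. So $t/u_1\perp u$. The factorization $t=u_1\cdot(t/u_1)$ now shows that $t\wedge u=u\wedge t$. In particular $\le$ is a partial order on $G/R$.

If $v\le u$ and $v\le t$, then $v\perp-u$, and $v\perp u_2$ by \eqref{trans}. So $v\le u_1$. Thus $u\wedge t$ is the greatest lower bound of $u$ and $t$, and $\wedge$ is associative and idempotent.

Therefore $G/R$ is a Boolean ring, with the group law as addition, $\wedge$ as multiplication, and the class of $-1$ as identity. Stone's representation theorem gives a space $\Omega$ and a homomorphism $\pi$ from $G$ onto the continuous functions $\Omega\to\{\pm1\}$, with $\pi(-1)=-1$, such that $u\perp t$ exactly when $u$ and $t$ are nowhere both negative. For $a,b,c\in G$, the inclusion $c\in a+b$ means $a/c\perp b/c$. This says that at each point $c$ has the sign of $a$ or of $b$.
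\end{proof}

\begin{proof}[Proof of Theorem~\ref{class}]
(1)$\Rightarrow$(2) is trivial.

(2)$\Rightarrow$(4): Weak matroids on at most five elements are strong, so Pathetic Cancellation holds by the last part of Theorem~\ref{su}. By Lemma~\ref{induct}, weak matroids on six elements are strong. If $F$ is not a field, then $1-1=F$, by hypothesis or by Lemma~\ref{torsion}. Now apply Lemmas~\ref{six} and~\ref{stone}.

(4)$\Rightarrow$(3): Fields are stringent, and Proposition~\ref{boolean} covers the other case.

(3)$\Rightarrow$(1): This is Theorem~\ref{main}.
\end{proof}

Finally, we show that the second condition in Theorem~\ref{tracts} cannot be dropped for hyperfields. Let $K$ be a field of characteristic not 2 with more than five elements. In the hyperfield $K/K^{\times2}$ of square classes we have $1-1=K/K^{\times2}$, and a nonzero class $c$ lies in $a+b$ exactly when the form $\langle a,b\rangle$ represents $c$ (\cite{GM17}). So $1\in u+t$ exactly when the quaternion symbol $(u,t)$ vanishes in the Brauer group. This symbol is symmetric and bimultiplicative, and $(z,z)=(z,-1)$.

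\begin{prop}\label{quad}
$K/K^{\times2}$ satisfies Pathetic Cancellation. For $K=\mathbb{Q}_p$ it does not have strong rank 2 reduction.
\end{prop}

\begin{proof}
Write the Brauer group additively, and note that $(az,bz)=(a,b)+(z,-ab)$. The four hypotheses of Pathetic Cancellation say that
$$(x,-a),\qquad(b,-y),\qquad(a,b)+(z,-ab),\qquad(x,y)+(z,-xy)$$
vanish. Their sum is $(xb,-ay)+(z,abxy)$, and its vanishing says that $z\in xb-ay$. (This is a form of the five-term relation for Steinberg symbols.)

Suppose that $\mathbb{Q}_p/\mathbb{Q}_p^{\times2}$ has strong rank 2 reduction. It is not a field, so by Theorem~\ref{class} it is a Boolean sign hyperfield. As $-1$ is a sum of squares in $\mathbb{Q}_p$, it is positive at every point, so $\Omega=\varnothing$. Then $1\in u+t$ for all nonzero $u,t$. This is false, because $\mathbb{Q}_p$ has a nonsplit quaternion algebra.
\end{proof}

For $p=5$ this hyperfield is $\{0,1,2,5,10\}$. Here $a+b=\{a,b\}$ for distinct nonzero $a,b$, and $a+a$ is everything for $a\ne0$. Taking $t=w=2$ and $b=5$ in the proof of Lemma~\ref{six} gives an explicit weak matroid on six elements that is not strong.

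\end{document}
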